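\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ta}{Ta}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
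\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\overline{\mathfrak{p}}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BDP}{\mathrm{BDP}}

\title[Iwasawa invariants of congruent forms in the BDP setting]{A short proof of the congruence theorems for BDP Selmer groups and BDP $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the generalized Heegner hypothesis, Lei, M\"uller and Xia compared the Iwasawa invariants of the BDP Selmer groups and the BDP $p$-adic $L$-functions of two congruent newforms of weight two. They applied the comparison to the anticyclotomic main conjecture. We give a shorter proof of their three main theorems under the same hypotheses. On the algebraic side we use a single Poitou--Tate sequence. On the analytic side we carry the congruence from a modular curve to a Shimura curve by one homomorphism of Jacobians. This replaces Hida families, the Rankin--Selberg and Katz $p$-adic $L$-functions, and the theorems of Rubin, Hida--Tilouine and Prasanna.
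\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an imaginary quadratic field $K$, of discriminant $d_K$ and class number prime to $p$, in which $p=\fp\fpb$ splits. Write $K_\infty$ for its anticyclotomic $\Z_p$-extension. Consider a normalized newform $f$ of weight two on $\Gamma_0(N_f)$ with $(N_f,pd_K)=1$. Its level factors as $N_f^+N_f^-$, where the primes dividing $N_f^+$ split in $K$ and those dividing $N_f^-$ are inert. All our newforms are subject to the generalized Heegner hypothesis:
\begin{itemize}
\item[(GHH)] $N_f^-$ is square-free and has an even number of prime factors.
\end{itemize}

The work of Bertolini--Darmon--Prasanna \cite{BDP}, Brako\v{c}evi\'c \cite{Bra} and Hunter Brooks \cite{HB} attaches to $f$ an element $L_p^\BDP(f)$ of the anticyclotomic Iwasawa algebra $\Lambda$ (see \S\ref{sec:notation}). Its algebraic counterpart is the Pontryagin dual $X(f)$ of the BDP Selmer group over $K_\infty$. The main conjecture asserts that $X(f)$ is a torsion Iwasawa module and that
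\begin{equation}\tag{IMC}\label{IMC}
\Char(X(f))\,\Lambda=L_p^\BDP(f)^2\,\Lambda .
\end{equation}

Following the cyclotomic model of Greenberg--Vatsal \cite{GV}, Lei, M\"uller and Xia \cite{LMX} determined how the two sides of \eqref{IMC} vary among congruent forms. When $N_f^-=1$, congruences can be read off from $q$-expansions. This was exploited by Kriz--Li \cite{KL} for Heegner points, and by Nguyen \cite{Ng} for the whole $p$-adic $L$-function, also in higher weight. When $N_f^->1$, the $p$-adic $L$-function lives on a Shimura curve without cusps, and the only earlier proof known to us is that of \cite{LMX}. The purpose of this article is to give a direct proof that covers both cases.

To state the results, let $f_1,f_2$ be newforms as above, of levels $N_i=N_i^+N_i^-$, with coefficients in a number field $L$. Let $v\mid p$ be a place of $L$, with completed valuation ring $\cO_v$ and uniformizer $\varpi$. Let $T_i\subset V_i$ be the rank two lattice given by the Tate module of the abelian variety of $f_i$. Put $A_i=V_i/T_i$ and let $\bar\rho_i$ be the representation of $G_\Q$ on $A_i[\varpi]$. Our standing assumption is
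\begin{equation}\tag{Cong}\label{cong}
\bar\rho_1\simeq\bar\rho_2 .
\end{equation}
Let $\Sigma_0$ be the set of prime factors of $N_1^+N_2^+$. For a split prime $\ell\ne p$, let $e_\ell(f_i)$ be the sum of the $\lambda$-invariants of the Euler factors of $f_i$ at the two primes above $\ell$; see \eqref{eq:euler}. The algebraic result involves two conditions.
\begin{itemize}
\item[(FG)] $X(f_i)$ is finitely generated over $\cO_v$.
\item[($H^0$)] $H^0(K_w,A_i)=0$ at every prime $w$ of $K$ dividing $pN_1^-N_2^-$.
\end{itemize}

\begin{lthm}[{\cite[Theorem A]{LMX}}]\label{thmA}
Assume \textup{($H^0$)} for $i=1,2$. If one of $f_1,f_2$ satisfies \textup{(FG)}, then so does the other, and
\[
\rank_{\cO_v}X(f_1)+\sum_{\ell\in\Sigma_0}e_\ell(f_1)=\rank_{\cO_v}X(f_2)+\sum_{\ell\in\Sigma_0}e_\ell(f_2).
\]
\end{lthm}

For the analytic result, fix a perfect square $N$, prime to $pd_K$ and divisible by $N_1$ and $N_2$. Let $\alpha(f_i)$ be the Petersson norm of $f_i$ divided by that of its Jacquet--Langlands transfer (Definition~\ref{def:JL}). The relevant conditions are as follows.
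\begin{itemize}
\item[(mu)] $L_p^\BDP(f_i)\notin\varpi\Lambda$.
\item[(div)] Either $N_i^-=1$, or $p\nmid q(q^2-1)$ for all primes $q\mid N_i$.
\item[(sq-fr)] Either $N_i^-=1$, or $N_i$ is square-free.
\item[(unit)] Let $q\mid N$ be a prime inert in $K$. Then $(1+q)^2-a_q(f_i)^2\in\cO_v^\times$ if $q\nmid N_i$, and $q^2-a_q(f_i)^2\in\cO_v^\times$ if $q\mid N_i$.
\end{itemize}

\begin{lthm}[{\cite[Theorem B]{LMX}}]\label{thmB}
Assume \textup{(div)}, \textup{(sq-fr)} and \textup{(unit)} for $i=1,2$. Suppose that, for one value of $i$, we have both $\alpha(f_i)\in\cO_v^\times$ and \textup{(mu)}. Then both hold for the other value as well, and
\[
2\lambda(L_p^\BDP(f_1))+\sum_{\ell\in\Sigma_0}e_\ell(f_1)=2\lambda(L_p^\BDP(f_2))+\sum_{\ell\in\Sigma_0}e_\ell(f_2).
\]
Equivalently, the sum attached to $f_i$ may be taken over the split primes dividing $N/N_i$.
\end{lthm}

Together, these give the application to the main conjecture.

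\begin{lthm}[{\cite[Theorem C]{LMX}}]\label{thmC}
Assume \textup{($H^0$)}, \textup{(div)}, \textup{(sq-fr)} and \textup{(unit)} for $i=1,2$. Suppose that $\alpha(f_1)\in\cO_v^\times$ and that $f_1$ satisfies \textup{(mu)} and \eqref{IMC}. Then either inclusion in \eqref{IMC} for $f_2$ implies equality.
\end{lthm}

Our proof of Theorem~\ref{thmA} keeps the imprimitive Selmer groups of \cite{GV,LMX}. Since (FG) makes the residual Selmer group finite, one Poitou--Tate sequence gives both the surjectivity and the divisibility that are needed. No twisting or computation of $\Lambda$-coranks is required.

The main simplification concerns Theorem~\ref{thmB}. In \cite{LMX}, the product $\alpha(f)L_p^\BDP(f)^2$ is expressed through a Rankin--Selberg $p$-adic $L$-function and Katz's $p$-adic $L$-function. Its integrality properties are then drawn from the theorems of Rubin \cite{Rub}, Hida--Tilouine \cite{HT} and Prasanna \cite{Pra}. We use none of this, and no complex $L$-value appears in our argument.

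We first observe that the hypotheses force $N_1^-=N_2^-$, and force $\bar\rho_i$ to be absolutely irreducible when this integer exceeds $1$. Let $\check f_i$ and $\check g_i$ be obtained from $f_i$ and its Jacquet--Langlands transfer by removing the Euler factors at $\Sigma_0$. A Hecke-equivariant map $\phi$ from the modular Jacobian to the Jacobian of the Shimura curve has an adjoint $\psi$, and
\[
\phi^*\check g_i=c_i\check f_i,\qquad \psi^*\check f_i=\alpha(f_i)c_i\,\check g_i,\qquad c_i\in\cO_v .
\]
If $f_1$ satisfies (mu), we can choose $\phi$ so that $c_1$ is a unit. The theorem follows by applying $\psi^*$ to the congruence $\check f_1\equiv\check f_2$. The choice of $\phi$ rests on Faltings' isogeny theorem, Raynaud's exactness theorem and multiplicity one for the classical modular Jacobian. Neither multiplicity one modulo $p$ for Shimura curves nor Ihara's lemma is needed.

Several of the ideas have earlier sources. When $N_i^-=1$, the maps $\phi$ and $\psi$ are unnecessary and the argument is essentially that of \cite{KL,Ng}. The proof of Proposition~\ref{prop:phi} adapts the method by which Helm \cite{Helm}, building on Mazur and Carayol, describes maps between these Jacobians. For elliptic curves, the link between $\alpha(f)$ and degrees of parametrizations is well known; see \cite{RT,Pra}. The constant term argument in Lemma~\ref{lem:hyp} goes back to Mazur \cite{Maz}; see \cite{Yoo} for the work of Ribet and Yoo at square-free level.

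\section{Notation}\label{sec:notation}

We regard $\overline\Q$ as a subfield of $\C$ and fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$ inducing $\fp$ and $v$. Put $\F=\cO_v/\varpi$ and $\Gamma=\Gal(K_\infty/K)$, and let $K_n$ be the $n$-th layer of $K_\infty$. The primes $\fp$ and $\fpb$ are totally ramified in $K_\infty$, and we use the same letters for the primes above them. Let $R$ be the completed ring of integers of the maximal unramified extension of $L_v$, and set $\Lambda=R[[\Gamma]]$. All congruences are modulo $\varpi$.

The ring $\Lambda/\varpi\Lambda$ is a power series ring in one variable over $\overline\F_p$. For $F\in\Lambda$, the condition $\mu(F)=0$ means that $F\not\equiv0$, and $\lambda(F)$ is then the order of vanishing of $F$ modulo $\varpi$. A finitely generated $\cO_v[[\Gamma]]$-module is finitely generated over $\cO_v$ exactly when it is torsion and its characteristic power series has $\mu=0$. In that case its $\cO_v$-rank is the $\lambda$-invariant of this series.

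Let $f$ be a newform as in the introduction, with Galois modules $V$ and $A$. The determinant of $V$ is the cyclotomic character, so each $A[\varpi^m]$ is its own Cartier dual. For a prime $\ell\neq p$, let $I_\ell$ be the inertia group and $\Frob_\ell$ an arithmetic Frobenius. By local-global compatibility \cite{Car},
\[
P_\ell^f(X):=\det(1-X\Frob_\ell\mid V_{I_\ell})=
\begin{cases}1-a_\ell(f)X+\ell X^2,&\ell\nmid N_f,\\ 1-a_\ell(f)X,&\ell\mid N_f.\end{cases}
\]
If $\ell^2\mid N_f$, then $a_\ell(f)=0$. If $\ell\parallel N_f$, then $I_\ell$ acts unipotently on $V$ and
\begin{equation}\label{eq:steinberg}
a_\ell(f)=\pm1,\qquad \operatorname{tr}(\Frob_\ell\mid V)=a_\ell(f)(1+\ell).
\end{equation}

Suppose that $\ell=\fl\bar\fl$ splits in $K$. Let $\gamma_\fl\in\Gamma$ be the Frobenius at $\fl$, so that $\gamma_{\bar\fl}=\gamma_\fl^{-1}$. We put
\begin{equation}\label{eq:euler}
\cP_\fl^f=P_\ell^f(\ell^{-1}\gamma_\fl)\in\Lambda,\qquad e_\ell(f)=\lambda(\cP^f_\fl)+\lambda(\cP^f_{\bar\fl}).
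\end{equation}

\section{BDP Selmer groups of congruent modular forms}

In this section we prove Theorem~\ref{thmA}. We write $f,V,A$ for $f_i,V_i,A_i$, and $\Sigma$ for the set of primes dividing $pN_1N_2$. We begin with the local computation of \cite[Proposition~2.4]{GV}.

\begin{lemma}\label{lem:local}
Let $\ell=\fl\bar\fl$ be a split prime different from $p$. Then $\mu(\cP_\fl^f)=0$ and $\lambda(\cP_\fl^f)=e_\ell(f)/2$. Moreover, $\bigoplus_{w\mid\fl}H^1(K_{\infty,w},A)$ is a cofinitely generated $\cO_v$-module of corank $\lambda(\cP^f_\fl)$.
\end{lemma}

\begin{proof}
Split primes are finitely decomposed in $K_\infty$ \cite[Theorem~2]{Bri}. Let $s$ be the number of primes above $\fl$. It is the index of the closed subgroup generated by $\gamma_\fl$, so it equals $\lambda(\gamma_\fl^{\pm1}-1)$. Let $r$ be the number of eigenvalues of $\Frob_\ell$ on $V_{I_\ell}(-1)$ that reduce to $1$. Modulo $\varpi$, the element $\cP_\fl^f$ is a unit times $(\gamma_\fl-1)^r$. Thus it has $\mu=0$ and $\lambda=rs$, and the same is true of $\cP^f_{\bar\fl}$.

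Each $K_{\infty,w}$ is the unramified $\Z_p$-extension of $\Q_\ell$. Hence $\Delta=G_{K_{\infty,w}}/I_\ell$ is topologically generated by the prime-to-$p$ part of $\Frob_\ell$. It follows that
\[
H^1(K_{\infty,w},A)=H^1(I_\ell,A)^\Delta\simeq A_{I_\ell}(-1)^\Delta,
\]
which is cofinitely generated of corank $r$.
\end{proof}

\begin{defn}
The BDP Selmer group is
\[
\Sel^\BDP(K_\infty,A)=\ker\Big(H^1(K_\Sigma/K_\infty,A)\to\prod_{w\mid\Sigma,\ w\neq\fpb}H^1(K_{\infty,w},A)\Big),
\]
and $X(f)$ is its Pontryagin dual. For $W=A$ or $A[\varpi^m]$ and $n\le\infty$, put
\begin{align*}
\Sel_\fp(K_n,W)&=\ker\big(H^1(K_\Sigma/K_n,W)\to H^1(K_{n,\fp},W)\big),\\
\cH(W)&=\bigoplus_{w\mid\Sigma_0}H^1(K_{\infty,w},W).
\end{align*}
The group $\Sel_\fpb(K_n,W)$ is defined in the same way.
\end{defn}

Assume ($H^0$) for the rest of the section. Since $\Gamma$ is pro-$p$, we have $H^0(K_{n,w},A)=0$ for all $w\mid pN_1^-N_2^-$ and $n\le\infty$. For such $w$ and finite $n$, local duality gives $H^2(K_{n,w},A[\varpi^m])=0$. If moreover $w\nmid p$, the local Euler characteristic formula gives $H^1(K_{n,w},A[\varpi^m])=0$. So the inert primes impose no condition, and we have an exact sequence
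\begin{equation}\label{eq:imprimitive}
0\to\Sel^\BDP(K_\infty,A)\to\Sel_\fp(K_\infty,A)\to\cH(A).
\end{equation}
The vanishing of $H^0$, globally and at $\fp$, also shows that restriction from $K_n$ to $K_\infty$ is injective on the global $H^1$, and that
\begin{equation}\label{eq:torsion}
\Sel_\fp(K_\infty,A[\varpi^m])=\Sel_\fp(K_\infty,A)[\varpi^m].
\end{equation}

\begin{proposition}\label{prop:selmer}
Condition \textup{(FG)} holds for $f$ if and only if $\Sel_\fp(K_\infty,A[\varpi])$ is finite. In that case
\[
\rank_{\cO_v}X(f)+\sum_{\ell\in\Sigma_0}e_\ell(f)=\dim_\F\Sel_\fp(K_\infty,A[\varpi]).
\]
\end{proposition}

\begin{proof}
The equivalence follows from \eqref{eq:imprimitive}, \eqref{eq:torsion}, Lemma~\ref{lem:local} and Nakayama's lemma. Assume that the two conditions hold. To prove the formula, it suffices to show that the last map in \eqref{eq:imprimitive} is onto and that $\Sel_\fp(K_\infty,A)$ is divisible.

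Let $W=A[\varpi^m]$. In the Poitou--Tate sequence \cite[(8.6.10)]{NSW} for the self-dual module $W$ over $K_n$, divide out $H^1(K_{n,\fpb},W)$ and its image in the next term. This gives the exact sequence
\begin{multline*}
H^1(K_\Sigma/K_n,W)\to\bigoplus_{w\mid\Sigma,\ w\ne\fpb}H^1(K_{n,w},W)\to\Sel_\fpb(K_n,W)^\vee\\
\to H^2(K_\Sigma/K_n,W)\to\bigoplus_{w\mid\Sigma}H^2(K_{n,w},W).
\end{multline*}
Pass to the direct limit over $n$. The transition maps on the third term are dual to corestriction.

Complex conjugation identifies $\Sel_\fpb(K_n,W)$ with $\Sel_\fp(K_n,W)$, which injects into the finite group $\Sel_\fp(K_\infty,W)$. The restriction maps between the groups $\Sel_\fpb(K_n,W)$ are therefore isomorphisms for large $n$. Under these isomorphisms corestriction is multiplication by $p$, so the third term has limit zero. The fifth term also has limit zero, because only the primes $w\mid\Sigma_0$ contribute to it, and for these $K_{\infty,w}$ has $p$-cohomological dimension one. We conclude that $H^2(K_\Sigma/K_\infty,W)=0$ and that
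\begin{equation}\label{eq:onto}
H^1(K_\Sigma/K_\infty,W)\to H^1(K_{\infty,\fp},W)\oplus\cH(W)
\end{equation}
is onto.

Letting $m\to\infty$ gives the surjectivity in \eqref{eq:imprimitive}. Now take $m=1$. The vanishing of $H^2$ shows that any $x\in\Sel_\fp(K_\infty,A)$ equals $\varpi y$ for some $y\in H^1(K_\Sigma/K_\infty,A)$. The localization of $y$ at $\fp$ is killed by $\varpi$. By \eqref{eq:onto}, it is the localization of a global class $z$ killed by $\varpi$. Then $y-z\in\Sel_\fp(K_\infty,A)$ and $\varpi(y-z)=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The group $\Sel_\fp(K_\infty,A_i[\varpi])$ depends only on $\Sigma$ and on the $G_K$-module $A_i[\varpi]$. By \eqref{cong} it is the same for $i=1,2$, and Proposition~\ref{prop:selmer} applies.
\end{proof}

\section{BDP $p$-adic $L$-functions under congruences}

We now turn to Theorem~\ref{thmB}. Hypothesis ($H^0$) is not assumed in this section.

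\subsection{Review of the BDP $p$-adic $L$-function}

Let $D\ge1$ be a square-free product of an even number of primes inert in $K$, and let $B$ be the indefinite quaternion algebra of discriminant $D$. For $M$ prime to $pD$, let $X_0^D(M)$ be the Shimura curve over $\Q$ of level $\Gamma_0(M)$. Its complex points, apart from the cusps when $D=1$, form the set
\[
B^\times\backslash\mathfrak H^\pm\times\widehat B^\times/U_0(M).
\]
We write a differential on it as $2\pi\sqrt{-1}\,h(z,b)\,dz$ and identify it with the weight two form $h$. The Petersson product is $\langle x,y\rangle=\sqrt{-1}\int x\wedge\bar y$.

The curve has good reduction at $p$. Let $S^D(M)$ be the lattice of regular differentials on its smooth model over $\cO_v$. It is also the module of invariant differentials on the N\'eron model of the Jacobian. Hence \emph{pull-back by any homomorphism of Jacobians over $\Q$ respects these lattices}. By the $q$-expansion principle, $S^1(M)=S_2(\Gamma_0(M),\cO_v)$.

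For $dM'\mid M$, let $\eta_d\in\widehat B^\times$ have component $\operatorname{diag}(\ell^{-\ord_\ell d},1)$ at each $\ell\mid d$, and component $1$ elsewhere. Pull-back by the corresponding degeneracy map is
\[
[d]\colon S^D(M')\to S^D(M),\qquad ([d]h)(z,b)=h(z,b\eta_d).
\]
When $D=1$, this reads $([d]h)(z)=d\,h(dz)$ in classical terms.

Suppose now that all primes dividing $M$ split in $K$. Embed $K$ in $B$, with fixed point $\vartheta\in\mathfrak H^+$. Choose $\xi\in\widehat B^\times$ that conjugates $\widehat\cO_K$ into the fixed maximal order and conjugates $K\otimes\Q_\ell$ to the diagonal matrices for every $\ell\mid pM$. The points $[\vartheta,a\xi]$, $a\in\widehat K^\times$, are CM points of conductor one. We use the same $\xi$ at all levels dividing $M$.

Let $\Xi$ be the infinite set of characters of $\Gamma$ that come from unramified Hecke characters of infinity type $(m,-m)$ with $m\geq1$. We use the same letter for both characters. The construction of the BDP $p$-adic $L$-function gives the following statement.

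\begin{theorem}\label{thm:construction}
There is an $\cO_v$-linear map $\sL\colon S^D(M)\to\Lambda$ such that, for $h$ defined over $L$ and $\chi\in\Xi$ of infinity type $(m,-m)$,
\begin{equation}\label{eq:period}
\sL(h)(\chi)=C_\chi\sum_{a\in K^\times\backslash\widehat K^\times/\widehat\cO_K^\times}\chi(a)\,(\delta^{m-1}h^\flat)(\vartheta,a\xi).
\end{equation}
Here $h^\flat$ is the $p$-depletion of $h$ and $\delta$ is the Maass--Shimura operator. The factor $C_\chi$, which contains the complex and $p$-adic CM periods, does not depend on $h$ or $M$.
\end{theorem}

\begin{proof}
This is the construction of \cite[\S3]{CH} for $D=1$ and of \cite[\S4]{BCK} in general; see also \cite{BDP,HB,Mag}. We recall it to make clear that $h$ need not be an eigenform.

In the Serre--Tate coordinate $t$ at $[\vartheta,a\xi]$, the differential $h$ becomes $H_a(t)\,dt/t$ with $H_a\in R[[t-1]]$. Write $H_a(t)=\int_{\Z_p}t^x\,d\nu_a(x)$ for an $R$-valued measure $\nu_a$. Restrict $\nu_a$ to $\Z_p^\times$, multiply it by $x^{-1}$, and push it forward to $\Gamma$ by the reciprocity map at $\fp$. Then $\sL(h)$ is a linear combination of these measures over representatives $a$ of the class group, with coefficients in $\Lambda^\times$ that do not depend on $h$. Each step is linear and integral.

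The value at $\chi$ is a combination of the moments $\int_{\Z_p^\times}x^{m-1}d\nu_a$. These are the values of $(t\,d/dt)^{m-1}h^\flat$ at the CM points. By the theorem of Katz and Shimura (\cite[\S1]{BDP}, and \cite{HB} for $D>1$), which applies to every form, they agree up to CM periods with the values of $\delta^{m-1}h^\flat$. This gives \eqref{eq:period}.
\end{proof}

\begin{defn}\label{def:JL}
Let $f$ be a newform with $N_f^-=D$. If $D=1$, put $g=f$. Otherwise let $g$ be a Jacquet--Langlands transfer of $f$ to $X_0^D(N_f^+)$, defined over the totally real Hecke field of $f$, and scaled to lie in $S^D(N_f^+)$ but not in $\varpi S^D(N_f^+)$. We set
\[
L_p^\BDP(f)=\sL(g),\qquad \alpha(f)=\langle f,f\rangle/\langle g,g\rangle .
\]
\end{defn}

\begin{remark}
Up to units, these are the normalizations of \cite{BCK} and \cite{Pra} adopted in \cite{LMX}. The Kodaira--Spencer isomorphism matches integral differentials with integral forms of weight two. Other choices of $g$ and $\xi$ change $L_p^\BDP(f)$ and $\alpha(f)$ by units. Dividing the Petersson products by the volumes multiplies $\alpha(f)$ by $\prod_{q\mid D}(q-1)/(q+1)$, which is a unit under (div). None of these choices affects Theorems~\ref{thmB} and~\ref{thmC}.
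\end{remark}

\begin{lemma}\label{lem:degeneracy}
One can choose a prime $\fl$ above each $\ell\mid M$ so that, for $dM'\mid M$ and $h\in S^D(M')$ defined over $L$,
\[
\sL([d]h)=\prod_{\ell\mid d}\gamma_\fl^{\ord_\ell d}\cdot\sL(h).
\]
\end{lemma}

\begin{proof}
By the choice of $\xi$, we have $\xi\eta_\ell=b_\ell^{-1}\xi$, where $b_\ell\in\widehat K^\times$ is a uniformizer at one of the primes above $\ell$. Right translation by $\eta_\ell$ commutes with $\delta$ and with $p$-depletion, which act at $\infty$ and at $p$. Hence each application of $[\ell]$ multiplies the sum in \eqref{eq:period} by $\chi(b_\ell)$. This number is $\chi(\gamma_\fl)$ for a prime $\fl\mid\ell$ that does not depend on $\chi$. The two sides of the lemma thus agree on the infinite set $\Xi$, so they are equal by Weierstrass preparation.
\end{proof}

\subsection{Consequences of the hypotheses}

We need the weight two case of Katz's description \cite{Katz} of the kernel of the theta operator.

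\begin{theorem}[Katz]\label{thm:katz}
Let $h$ be a holomorphic modular form of weight two and level prime to $p$, with coefficients in $\cO_v$. Suppose that $a_n(h)\equiv0$ whenever $p\nmid n$. If $p\ge5$, or if $h$ is cuspidal, then $a_n(h)\equiv0$ for all $n\geq0$.
\end{theorem}

\begin{lemma}\label{lem:hyp}
Assume \textup{(div)}, \textup{(sq-fr)} and \textup{(unit)} for $i=1,2$. Then:
\begin{itemize}
\item[(a)] $N_1^-$ and $N_2^-$ are equal to the same integer $D$;
\item[(b)] $a_q(f_1)=a_q(f_2)$ for every prime $q\mid D$;
\item[(c)] if $D>1$, then $\bar\rho_1\simeq\bar\rho_2$ is absolutely irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a prime $q$ divides $N_2^-$ but not $N_1^-$. Then $q\nmid N_1$, so \eqref{cong} and \eqref{eq:steinberg} give $a_q(f_1)\equiv\pm(1+q)$. This contradicts (unit), and (a) follows by symmetry. For $q\mid D$, the same comparison of traces gives $a_q(f_1)(1+q)\equiv a_q(f_2)(1+q)$. Now (b) follows from (div).

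Let $D>1$. Then $N_1$ is square-free, and $p\ge5$ because $3\mid q(q^2-1)$ for every $q$. Suppose that the semisimplification of $\bar\rho_1$ over $\overline\F_p$ is a sum of two characters. They are unramified outside $p$, since inertia acts unipotently at the primes dividing $N_1$. Hence they are powers of the mod $p$ cyclotomic character $\omega$. As $\bar\rho_1$ comes from a finite flat group scheme over $\Z_p$, each is $1$ or $\omega$ by \cite[Corollaire~3.4.4]{Ray}. Their product is $\omega$, so the semisimplification is $1\oplus\omega$.

It follows that $a_r(f_1)\equiv1+r$ for primes $r\nmid pN_1$. By \eqref{eq:steinberg} and (div), we also have $a_q(f_1)=1$ for primes $q\mid N_1$. Let $E_2$ be the weight two Eisenstein series of level one with constant term $-1/24$. Then
\[
E=\prod_{q\mid N_1}(1-[q])\,E_2
\]
is a holomorphic eigenform on $\Gamma_0(N_1)$, with $a_r(E)=1+r$ for $r\nmid N_1$ and $a_q(E)=1$ for $q\mid N_1$. Theorem~\ref{thm:katz} therefore applies to $E-f_1$. But the constant term of this form is $-\frac1{24}\prod_{q\mid N_1}(1-q)$, which is a unit by (div). This contradiction proves (c).
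\end{proof}

\subsection{Integrality and maps between Jacobians}

In this subsection $D>1$, and $M$ is a product of split primes different from $p$. Let $J$ and $J'$ be the Jacobians of $X_0(DM)$ and $X_0^D(M)$, and put $S=S^1(DM)$ and $S'=S^D(M)$. Let $\TT\subset\End(J)$ be the ring generated by all the Hecke operators, normalized so that pull-back gives their usual action on $S$. Homomorphisms of abelian varieties are defined over $\Q$, and $\Ta_p$ denotes the $p$-adic Tate module. We use four classical results.

\begin{itemize}
\item[(J1)] The ring $\TT$ acts on $J'$, the operators of index prime to $D$ acting through the usual correspondences. There is a $\TT$-linear surjection $J\to J'$. (Jacquet--Langlands and Ribet \cite{Rib80}; see \cite[\S2]{Helm}.)
\item[(J2)] Let $\fm\ni p$ be a maximal ideal of $\TT$ whose Galois representation is absolutely irreducible. As $p\nmid2DM$, the module $(\Ta_pJ)_\fm$ is free of rank two over the completion $\TT_\fm$. (Mazur, Ribet; see \cite[Theorem~5.2]{Rib90} and \cite[Theorem~2.1 and its Corollary~1]{Wil}.)
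\item[(J3)] The map $\Hom(J,J')\otimes\Z_p\to\Hom_{G_\Q}(\Ta_pJ,\Ta_pJ')$ is bijective. (Faltings \cite{Fal}.)
\item[(J4)] As $p>2$, a short exact sequence of abelian varieties over $\Q_p$ with good reduction extends to a short exact sequence of abelian schemes over $\Z_p$. (Raynaud; see \cite[\S7.5, Theorem~4]{BLR}.)
\end{itemize}

The next proposition takes the place of the $q$-expansion principle on $X_0^D(M)$.

\begin{proposition}\label{prop:phi}
Let $h\in S'$ be a $\TT$-eigenform whose residual Galois representation is absolutely irreducible. If $h\notin\varpi S'$, then $\phi^*h\notin\varpi S$ for some $\phi\in\Hom_\TT(J,J')$.
\end{proposition}

\begin{proof}
Let $\fm$ be the kernel of the map $\TT\to\F$ given by the eigenvalues of $h$. Consider the direct summands $P=(\Ta_pJ)_\fm$ and $P'=(\Ta_pJ')_\fm$ of the Tate modules. By (J2), $P$ is free of rank two, and by Eichler--Shimura $P/\fm P$ is the residual representation of $h$. Burnside's theorem and Nakayama's lemma then show that
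\[
\TT_\fm[G_\Q]\longrightarrow\End_{\TT_\fm}(P)
\]
is onto. By (J1), $P'$ embeds in a quotient of $P[1/p]$, so $\TT_\fm[G_\Q]$ acts on $P'$ through $\End_{\TT_\fm}(P)$. As a left module over itself, this matrix ring is $P\oplus P$. Hence $P'$ is generated by the images of the $\TT_\fm[G_\Q]$-linear maps $P\to P'$.

Let $\phi_1,\dots,\phi_n$ be a $\Z$-basis of $\Hom_\TT(J,J')$, and let $\Phi\colon J^n\to J'$ be their sum. It is surjective by (J1). By (J3) and the flatness of $\Z_p$ over $\Z$, the $\phi_k$ span $\Hom_{\TT[G_\Q]}(\Ta_pJ,\Ta_pJ')$ over $\Z_p$. So the image of $\Ta_p\Phi$ contains $P'$.

Factor $\Phi$ into $\TT$-linear maps
\[
J^n\xrightarrow{\ \pi\ }C\xrightarrow{\ u\ }J',
\]
where $\pi$ is surjective with connected kernel and $u$ is an isogeny. The $p$-primary part of $\ker u$ is isomorphic to the cokernel of $\Ta_pu$, which vanishes at $\fm$. Thus the finite $\TT$-module $\ker u$ is killed by some $t\in\TT\smallsetminus\fm$. Consequently $t=u\circ s$ on $J'$ for some $s\colon J'\to C$.

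Now $s^*u^*h=t^*h$ is a unit multiple of $h$, so $u^*h\not\equiv0$. By (J4), $\pi$ extends to a smooth map of abelian schemes, so $\pi^*$ is injective on invariant differentials modulo $\varpi$. Therefore $\Phi^*h=(\phi_1^*h,\dots,\phi_n^*h)\not\equiv0$.
\end{proof}

Let $w$ denote the Atkin--Lehner involution at $M$ on either curve. For $\phi\in\Hom_\TT(J,J')$, let $\phi^\vee\colon J'\to J$ be its dual under the canonical polarizations, and put
\[
\psi=w\circ\phi^\vee\circ w\colon J'\to J .
\]
Pull-back by $\phi^\vee$ is the Petersson adjoint of $\phi^*$. Hence $\psi^*$ is the adjoint of $\phi^*$ for the pairings $(x,y)=\langle x,wy\rangle$.

\begin{lemma}\label{lem:adjoint}
Let $f$ be a newform of level $DM'$ with $M'\mid M$, and let $g$ be its transfer. Let $Q=\sum_{d\mid M/M'}x_d[d]$, where the $x_d$ are $v$-integral elements of the Hecke field of $f$ and $x_1=1$. Suppose that $Qf$ is a $\TT$-eigenform. Then $Qg$ is a $\TT$-eigenform with the same eigenvalues. Moreover, for each $\phi\in\Hom_\TT(J,J')$ there is $c\in L\cap\cO_v$ with
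\[
\phi^*Qg=c\,Qf,\qquad\psi^*Qf=\alpha(f)\,c\,Qg .
\]
\end{lemma}

\begin{proof}
Let $\cV$ and $\cV'$ be the spaces of differentials over $\RR$, on $X_0(DM)$ and $X_0^D(M)$, that have the eigenvalues of $f$ away from $DM$. By the theory of newforms they have bases $[d]f$ and $[d]g$, for $d\mid M/M'$. Define $j\colon\cV'\to\cV$ by $[d]g\mapsto[d]f$. We claim that $j$ is $\TT$-linear and that
\begin{equation}\label{eq:j}
(jx,jy)=\alpha(f)\,(x,y).
\end{equation}

By the Jacquet--Langlands correspondence, $g$ and $f$ are new vectors in isomorphic irreducible unitary representations of $\prod_{\ell\mid M}\GL_2(\Q_\ell)$. The isomorphism sending $g$ to $f$ restricts to $j$. So $j$ commutes with $w$ and with the Hecke operators at the primes dividing $M$. The operators at the remaining primes act on both spaces by the same scalars. By Schur's lemma, $j$ scales the Petersson product by a constant. The coverings from level $M$ to level $M'$ have the same degree on the two sides, so evaluation at $g$ shows that this constant is $\alpha(f)$. This proves the claim, and with it the first assertion.

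The Hecke operators away from $DM$ are self-adjoint and commute with $w$ and $\phi^*$. Hence $\phi^*\cV'\subset\cV$ and $\psi^*\cV\subset\cV'$. The dual of $\cV$ is generated over $\TT\otimes\RR$ by the functional $a_1$, so every $\TT$-linear endomorphism of the real vector space $\cV$ is given by an element of $\TT\otimes\RR$. In particular $\phi^*=t\circ j$ on $\cV'$ for some $t\in\TT\otimes\RR$.

The Petersson adjoint of any Hecke operator on $X_0(DM)$ is its conjugate by the Fricke involution, which acts on $\cV$ as $\pm w$. Thus $t$ is self-adjoint for $(\ ,\ )$ on $\cV$. For $x\in\cV'$ and $y\in\cV$, we obtain from \eqref{eq:j}
\[
(x,\psi^*y)=(tjx,y)=(jx,ty)=\alpha(f)\,(x,j^{-1}ty).
\]
The pairing is nondegenerate on $\cV'$, so $\psi^*=\alpha(f)\,j^{-1}\circ t$ on $\cV$. Both identities now hold with $c$ the eigenvalue of $t$ on $Qf$. Finally, $c=a_1(\phi^*Qg)$ lies in $L\cap\cO_v$.
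\end{proof}

\begin{corollary}\label{cor:alpha}
Let $f$ be a newform with $N_f^-=D$ whose residual representation is absolutely irreducible. Then $\alpha(f)\in L\cap\cO_v$.
\end{corollary}

\begin{proof}
Take $M=N_f^+$ and $Q=[1]$. Since $g\notin\varpi S'$, Proposition~\ref{prop:phi} provides a map $\phi$ for which $c$ is a unit. The differential $\alpha(f)\,c\,g=\psi^*f$ is defined over $L$ and lies in $S'$. Using $g\notin\varpi S'$ again, we get the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Put $M=(N_1^+N_2^+)^2$. With the primes $\fl$ of Lemma~\ref{lem:degeneracy}, set $\cE_i=\prod_{\ell\in\Sigma_0}\cP_\fl^{f_i}$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:E}
\mu(\cE_i)=0,\qquad 2\lambda(\cE_i)=\sum_{\ell\in\Sigma_0}e_\ell(f_i).
\end{equation}
We deduce Theorem~\ref{thmB} from the following congruence.

\begin{theorem}\label{thm:congruence}
Suppose that $f_1$ and $f_2$ satisfy conclusions \textup{(a)--(c)} of Lemma~\ref{lem:hyp}. Then $\alpha(f_1),\alpha(f_2)\in\cO_v$ and
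\begin{equation}\label{eq:main}
\alpha(f_1)\big(\cE_1L_p^\BDP(f_1)\big)^2\equiv\alpha(f_2)\big(\cE_2L_p^\BDP(f_2)\big)^2\pmod{\varpi\Lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\alpha_i=\alpha(f_i)$ and let $g_i$ be the transfer of $f_i$. Put
\[
Q_i=\prod_{\ell\in\Sigma_0}P_\ell^{f_i}(\ell^{-1}[\ell]),\qquad \check f_i=Q_if_i\in S^1(DM),\qquad \check g_i=Q_ig_i\in S^D(M).
\]
Lemma~\ref{lem:degeneracy} gives
\begin{equation}\label{eq:Lcheck}
\sL(\check g_i)=\cE_iL_p^\BDP(f_i).
\end{equation}
The form $\check f_i$ is the normalized eigenform whose $n$-th coefficient is $a_n(f_i)$ if $(n,M)=1$, and $0$ otherwise. By \eqref{cong} and (b), we have $a_n(\check f_1)\equiv a_n(\check f_2)$ whenever $p\nmid n$. Theorem~\ref{thm:katz} then gives
\begin{equation}\label{eq:fcong}
\check f_1\equiv\check f_2 .
\end{equation}
If $D=1$, then $\alpha_i=1$ and $\check g_i=\check f_i$, and \eqref{eq:main} follows on applying $\sL$.

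Let $D>1$. By (c) and Corollary~\ref{cor:alpha}, both $\alpha_i$ lie in $\cO_v$. If both sides of \eqref{eq:main} are divisible by $\varpi$, there is nothing to prove. By symmetry we may therefore assume that $\alpha_1$ is a unit and that $\sL(\check g_1)\not\equiv0$. In particular $\check g_1\not\equiv0$.

By Lemma~\ref{lem:adjoint}, $\check g_1$ is a $\TT$-eigenform, so Proposition~\ref{prop:phi} gives $\phi$ with $\phi^*\check g_1\not\equiv0$. Apply Lemma~\ref{lem:adjoint} to both forms, with this same $\phi$. We obtain $c_1\in\cO_v^\times$ and $c_2\in\cO_v$ such that
\[
\phi^*\check g_i=c_i\check f_i,\qquad\psi^*\check f_i=\alpha_ic_i\,\check g_i .
\]
Apply $\psi^*$ to \eqref{eq:fcong}, and then apply $a_1\circ\phi^*$ to the result. This gives
\begin{equation}\label{eq:two}
\alpha_1c_1\,\check g_1\equiv\alpha_2c_2\,\check g_2,\qquad \alpha_1c_1^2\equiv\alpha_2c_2^2 .
\end{equation}
The left side of the second congruence is a unit, hence so is the right side. Apply $\sL$ to the first congruence, square it, and divide by the second. We get $\alpha_1\sL(\check g_1)^2\equiv\alpha_2\sL(\check g_2)^2$, which is \eqref{eq:main} by \eqref{eq:Lcheck}.
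\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:hyp}, Theorem~\ref{thm:congruence} applies. The ring $\Lambda/\varpi\Lambda$ is a domain and $\cE_i\not\equiv0$. So the $i$-th side of \eqref{eq:main} is nonzero modulo $\varpi$ exactly when $\alpha(f_i)$ is a unit and $f_i$ satisfies (mu). This proves the first assertion. Comparing orders of vanishing in \eqref{eq:main} and using \eqref{eq:E} gives the formula.

It remains to change the range of summation. If a split prime $\ell\mid N$ lies outside $\Sigma_0$, then $P_\ell^{f_1}\equiv P_\ell^{f_2}$, so $e_\ell(f_1)=e_\ell(f_2)$. Both sums may thus be extended to all split primes dividing $N$. If such a prime does not divide $N/N_i$, then $\ell^2\mid N_i$ because $N$ is a square, and so $e_\ell(f_i)=0$.
\end{proof}

\begin{remark}
Hypotheses (div), (sq-fr) and (unit) enter the proof only through Lemma~\ref{lem:hyp}. With the normalization of Definition~\ref{def:JL}, Theorems~\ref{thmB} and~\ref{thmC} therefore hold with these hypotheses replaced by (a)--(c). In particular, $N_i^+$ need not be square-free.
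\end{remark}

\section{The BDP main conjecture under congruences}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Since $f_1$ satisfies \eqref{IMC} and (mu), the module $X(f_1)$ is finitely generated over $\cO_v$, of rank $2\lambda(L_p^\BDP(f_1))$. Hence $f_2$ satisfies (FG) by Theorem~\ref{thmA}, and it satisfies (mu) by Theorem~\ref{thmB}. The local terms in the two theorems are the same, so subtracting one formula from the other gives
\[
\rank_{\cO_v}X(f_2)=2\lambda(L_p^\BDP(f_2)).
\]
Thus $X(f_2)$ is torsion, and its characteristic power series and $L_p^\BDP(f_2)^2$ both have $\mu=0$ and have equal $\lambda$-invariants. By hypothesis, one of them divides the other in $\Lambda$. The quotient has $\mu=\lambda=0$, so it is a unit.
\end{proof}

\end{document}
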